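\documentclass[prd,onecolumn,nofootinbib]{revtex4}
\usepackage{bm,amsmath,amssymb}

\begin{document}

\title{Baryogenesis from a neutral-meson condensate with torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the baryon asymmetry produced by torsion in the Einstein-Cartan-Sciama-Kibble theory of gravity with quantized fermions.
Torsion does not split the masses of a neutral meson and its antiparticle.
It splits helicities, by an amount fixed by Newton's constant and the axial charge density $n_\textrm{A}$ of all matter, including hidden matter.
For arbitrary reactions obeying detailed balance in the Standard Model plasma, we prove the optimal bound $|n_B/s|\le0.80\,(T_R/m_\textrm{Pl})^2|n_\textrm{A}/s|$, where $T_R$ is the initial temperature and $s$ is the entropy density.
A polarized gas of one stable massless hidden fermion therefore requires $T_R>2\times10^{14}$ GeV, well above the temperatures proposed earlier.
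For neutrino-antineutrino transitions caused by Majorana masses, we obtain the asymmetry in closed form, with no adjustable coupling.
A moving condensate of hidden neutral mesons is not limited by the Pauli principle and yields the observed asymmetry for the initial data $T_R\approx3\times10^{14}$ GeV and $n_\textrm{A}/s\approx-6$.
\end{abstract}

\maketitle

In the Einstein-Cartan-Sciama-Kibble (ECSK) theory of gravity, the affine connection is not required to be symmetric, as it is in general relativity (GR), and its torsion is determined algebraically by the spin density \cite{KS,Hehl}.
For minimally coupled Dirac fields, the spin density is dual to the axial current $j_\textrm{A}^k=\sum\bar{\psi}\gamma^5\gamma^k\psi$, where the sum includes every fermion in the theory.
Throughout, $\hbar=c=k_\textrm{B}=1$, the signature is $(+,-,-,-)$, and $\kappa=m_\textrm{Pl}^{-2}$ with $m_\textrm{Pl}=2.435\times10^{18}$ GeV.
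Eliminating torsion leaves GR with one additional interaction,
\begin{equation}
\mathfrak{L}_\textrm{int}=\frac{3\kappa}{16}\sqrt{-g}\,j_{\textrm{A}k}j_\textrm{A}^k,
\label{int}
\end{equation}
so that each spinor obeys the Hehl-Datta equation \cite{HD}
\begin{equation}
i\gamma^k\psi_{:k}=m\psi-\frac{3\kappa}{8}j_{\textrm{A}k}\gamma^5\gamma^k\psi,
\label{HeDa}
\end{equation}
in which the colon stands for the torsion-free covariant derivative.

For commuting spinors, the cubic term in (\ref{HeDa}) changes sign under charge conjugation (C).
Pop{\l}awski proposed this property as the origin of the matter-antimatter asymmetry, generated near $10^{13}$ GeV \cite{mat}, and has recently extended the argument to spherical spinors \cite{new}.
Combining it with a toy mass formula, he found in \cite{mes} a $B_0-\bar{B}_0$ asymmetry of order $\kappa T^2m_b/\mu$, with a binding parameter $\mu$, which reaches $10^{-10}$ at $T\approx10^{12}$ GeV.
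This estimate concerns particles that carry no baryon number and that are dissolved at such temperatures.
We show that it also vanishes upon quantization, and we replace it with a net baryon asymmetry of order $\kappa T^2$ whose coefficient can be calculated.
Our main results are the rate-independent bound (\ref{bound}) and the solution (\ref{main}).

We use the framework of spontaneous baryogenesis \cite{CK}.
The idea that a hidden charge can bias the visible plasma through a current-current interaction is taken from D'Agnolo and Hook \cite{DH}, in whose work the strength of this interaction is a free parameter.
Axial torsion backgrounds have been applied to leptogenesis with a Kalb-Ramond field or a postulated condensate of the axial current \cite{KR}, and with a dynamical Barbero-Immirzi field \cite{BI}.
Moving axions have been combined with Majorana neutrino masses in \cite{KSY,Co,DEMY}.
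The most complete such treatment \cite{KMSW} gives flavor-resolved rates, numerical solutions and an algebraic approximation.
Here the gravitational sector contains no new field, and the only nonmetric coupling between the two sectors is (\ref{int}).
To our knowledge, neither (\ref{bound}) nor (\ref{main}) has been obtained before.

We first consider the symmetries of (\ref{int}).
A Dirac field consists of two left-handed Weyl fields, $\psi=(\xi,\chi^\dagger)$, which C interchanges.
Its normal-ordered axial current is
\begin{equation}
\bar{\psi}\gamma^5\gamma^k\psi=\xi^\dagger\bar{\sigma}^k\xi-\chi\sigma^k\chi^\dagger=\xi^\dagger\bar{\sigma}^k\xi+\chi^\dagger\bar{\sigma}^k\chi.
\label{weyl}
\end{equation}
The second equality uses anticommutation; for commuting spinors the last term has the opposite sign.
The quantized current is thus even under C, and the quantized Lagrangian is C symmetric, as was acknowledged in \cite{mat}.
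It follows that C commutes with the Hamiltonian of the strong, electromagnetic and torsional interactions, even in an external axial field.
Since C maps $B_0$ into $\bar{B}_0$, their masses are equal to all orders in $\kappa$, in the vacuum and in any C-symmetric medium.

The weak interaction, which causes the oscillations, violates C.
The full Hamiltonian $\mathcal{H}$ still commutes with CPT, under which every flavor charge $Q$ is odd.
The real number $\mbox{tr}(Qe^{-\mathcal{H}/T})$ is then equal to its own negative and vanishes.
The same holds for the axial charge.
Consequently, oscillations in thermal equilibrium at zero chemical potentials produce no asymmetry.
An equilibrium bias from torsion requires a state that is not CPT symmetric.

The homogeneous and isotropic state of this kind that sources torsion has $\langle j_\textrm{A}^k\rangle=(n_\textrm{A},\bm{0})$, as considered in \cite{Dol}.
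Let $n_\textrm{A}$ be carried by a hidden sector that interacts with the Standard Model only through gravity.
For a visible fermion, (\ref{HeDa}) becomes $i\partial_t\psi=[\gamma^5(\bm{\Sigma}\cdot\bm{p}+\epsilon)+\gamma^0m]\psi$, where $\bm{\Sigma}/2$ is the spin matrix.
Squaring this Hamiltonian gives
\begin{equation}
\omega^2=(p+\lambda\epsilon)^2+m^2,\qquad\epsilon=\frac{3}{8}\kappa n_\textrm{A},
\label{disp}
\end{equation}
where $\lambda=\pm1$ is the sign of the helicity, for particles and antiparticles alike.
Above the electroweak scale, however, a lepton doublet has $\lambda=-1$ and its antiparticle has $\lambda=+1$.
Their energies are $p-\epsilon$ and $p+\epsilon$, and likewise for every left-handed Weyl field.
A particle-antiparticle splitting therefore exists because the Standard Model is chiral.
It is absent in GR, where homogeneous hidden matter affects only the scale factor $a$.\footnote{
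We use the ECSK coefficient in (\ref{int}) and neglect its radiative corrections.
Any further Planck-suppressed operators coupling the two sectors would add to (\ref{disp}).
}

We consider an adiabatic expansion that begins at a temperature $T_R$ with no asymmetries in the visible plasma.
The entropy density is $s=(2\pi^2/45)g_\ast T^3$, where $g_\ast=106.75$.
If the hidden axial charge is conserved, then $Y_\textrm{A}=n_\textrm{A}/s$ is constant and
\begin{equation}
\beta\equiv\frac{\epsilon}{T}=\frac{3s}{8T^3}\,\kappa Y_\textrm{A}T^2.
\label{beta}
\end{equation}

The simplest carrier of this charge is a gas of $N$ stable massless Weyl fermions.
At a given $n_\textrm{A}$, its energy density $\rho_h$ is smallest when one helicity of each species fills a Fermi sphere of a common radius $p_F$.
In that state $|n_\textrm{A}|=Np_F^3/(6\pi^2)$ and $\rho_h=Np_F^4/(8\pi^2)$, so in general $|n_\textrm{A}|\le N^{1/4}(8\pi^2\rho_h)^{3/4}/(6\pi^2)$.
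Shortly before nucleosynthesis, $s=43\pi^2T^3/90$ and $\rho_h=7\pi^2T^4\Delta N_\textrm{eff}/120$.
The limit $\Delta N_\textrm{eff}<0.107$ \cite{GH} then gives
\begin{equation}
|Y_\textrm{A}|\le0.0627\,N^{1/4}\Delta N_\textrm{eff}^{3/4}<0.012\,N^{1/4}.
\label{pauli}
\end{equation}

A condensate of mesons is not subject to (\ref{pauli}).
Suppose that the axial symmetry of the hidden fermions is spontaneously broken far above $T_R$, as in the Nambu--Jona-Lasinio model \cite{NJL}.
The Goldstone boson is a neutral pseudoscalar meson $\eta$, and at low energies the hidden axial current is $F\partial^k\eta$, which defines the decay constant $F$.
Although $\eta$ has no spin, it sources torsion through its constituents.
For $F\ll m_\textrm{Pl}$, a homogeneous field satisfies $d(a^3\dot{\eta})/dt=0$, so that $n_\textrm{A}=F\dot{\eta}$ again gives a constant $Y_\textrm{A}$.
The ratio of its energy density $\dot{\eta}^2/2$ to that of the plasma, $3sT/4$, is
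\begin{equation}
r=\frac{2Y_\textrm{A}^2s}{3F^2T}=31.2\,\frac{Y_\textrm{A}^2T^2}{F^2}.
\label{ratio}
\end{equation}
Thus $|Y_\textrm{A}|$ can exceed 1 while $r\ll1$, and the energy of the condensate is negligible by the time of nucleosynthesis.

We now determine the response of the plasma to $|\beta|\ll1$.
We label the left-handed Weyl multiplets and the Higgs doublet $\phi$ by $A$, and write their net densities as $n_A=g_Ax_AT^3/6$.
Here $g_A=6,3,3,2,1$ for $q,u^c,d^c,\ell,e^c$ in each generation, and $g_\phi=4$.
By (\ref{disp}), the chemical potentials are $\mu_A/T=x_A-\beta e_A$, where $e_A=1$ for fermions and $e_\phi=0$.
If a reaction $\alpha$ changes the particle numbers by $\nu^\alpha_A$, linear response gives \cite{DEMY}
\begin{equation}
g_A\dot{x}_A=-\sum_\alpha\gamma_\alpha(t)\,\nu_A^\alpha\sum_{A'}\nu_{A'}^\alpha(x_{A'}-\beta e_{A'}),\qquad\gamma_\alpha\ge0.
\label{trans}
\end{equation}
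We allow any set of reactions that conserve hypercharge, with any rates.
After the violation of $B-L$ has ceased, electroweak sphalerons give $Y_B=n_B/s=(28/79)\,n_{B-L}/s$ \cite{HT}.

Let us define the scalar product $(x,x')=\sum_Ag_Ax_Ax'_A$, its norm $\|x\|$, and $z=x-\beta e$.
Equation (\ref{trans}) gives
\begin{equation}
\frac{1}{2}\frac{d}{dt}\|z\|^2=-\sum_\alpha\gamma_\alpha\Bigl(\sum_A\nu_A^\alpha z_A\Bigr)^2-\dot{\beta}\,(z,e)\le|\dot{\beta}|\,\|z\|\,\|e\|.
\label{lyap}
\end{equation}
Initially $z=-\beta_Re$, where $\beta_R=\beta(T_R)$.
Since $\beta$ tends to zero monotonically, integrating (\ref{lyap}) gives $\|z\|\le(2|\beta_R|-|\beta|)\|e\|$.
Hence, at all times,\footnote{
By (\ref{norm}), the axial density of the plasma itself, $(e,x)T^3/6$, is at most $15|\beta_R|T^3$ in magnitude.
It changes (\ref{beta}) by a fraction smaller than $6\kappa T_R^2$, which we neglect together with the corresponding exchange term.
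}
\begin{equation}
\|x\|\le\|z\|+|\beta|\,\|e\|\le2|\beta_R|\,\|e\|.
\label{norm}
\end{equation}
Let $y_A$ and $u_A$ be the values of hypercharge and $B-L$, so that $n_{B-L}=(u,x)T^3/6$.
Summing over the Standard Model fields gives
\begin{equation}
(e,e)=45,\quad(e,y)=0,\quad(y,y)=11,\quad(u,y)=8,\quad(u,u)=13.
\end{equation}
Because the plasma is neutral, $(y,x)=0$, we may replace $u$ by $u_\perp=u-\frac{8}{11}y$, for which $\|u_\perp\|^2=79/11$.
The Cauchy-Schwarz inequality and (\ref{norm}) give $|(u,x)|\le2|\beta_R|(45\cdot79/11)^{1/2}$.
According to (\ref{beta}), $\beta_RT^3/(6s)=\kappa Y_\textrm{A}T_R^2/16$, and we obtain
\begin{equation}
|Y_B|\le\frac{21}{2}\sqrt{\frac{5}{869}}\;\kappa T_R^2|Y_\textrm{A}|\approx0.80\,\kappa T_R^2|Y_\textrm{A}|.
\label{bound}
\end{equation}

The constant in (\ref{bound}) is the best possible for equations of the form (\ref{trans}).
Indeed, a brief burst of fast reactions with suitable vectors $\nu^\alpha$ projects $z$ orthogonally, as accurately as desired, onto any chosen line in the hyperplane $(y,z)=0$.
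A sequence of $n$ such projections turns $z$ through an angle $\theta$ and multiplies its length by $\cos^n(\theta/n)$, which tends to 1.
We can thus turn $z=-\beta_Re$ into $+\beta_Re$ near $T_R$, which gives $x=2\beta_Re$, wait with no reactions until $\beta$ is negligible, and then turn $x$ into the direction of $u_\perp$.
This sequence approaches equality in (\ref{bound}).

With $n_\textrm{A}=T^3$, which is the density assumed in \cite{mat,mes}, and $T_R=10^{12}$ GeV, the bound gives $|Y_B|<3\times10^{-15}$.
The observed value is $Y_B=8.7\times10^{-11}$ \cite{Planck}.
For a polarized gas, (\ref{pauli}) and (\ref{bound}) show that this value requires
\begin{equation}
T_R>2.3\times10^{14}\,N^{-1/8}\ \mbox{GeV},
\label{tmin}
\end{equation}
whichever reactions violate $B-L$.\footnote{
Operators of the type responsible for neutron-antineutron oscillations come within a factor of 3 of (\ref{tmin}).
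Let $(u^cd^cd^c)^2$, with all combinations of flavors, and the top Yukawa interaction be the only reactions in equilibrium.
With $x_q$ referring to the third quark doublet, $x_u+2x_d=3\beta$ and $x_q+x_u+x_\phi=2\beta$, while the conservation laws give $6x_q=4x_\phi$ and $x_q-6x_u+3x_d+2x_\phi=0$.
Thus $(x_q,x_u,x_d,x_\phi)=(6,11,14,9)\beta/13$ and $(u,x)=-63\beta/13$.
If the violation of $B-L$ ends abruptly just below $T_R$, then $Y_B=-0.107\,\kappa T_R^2Y_\textrm{A}$, and one Weyl fermion saturating (\ref{pauli}) suffices for $T_R\approx6.4\times10^{14}$ GeV.
}

We now calculate $Y_B$ for the neutral particles whose transitions into antiparticles can violate $B-L$ at known rates.
Majorana neutrino masses $m_i$ arise from the operator $\sum_im_i(\ell_i\phi)^2/(2v^2)$, where $v=174$ GeV \cite{Wein}.
We assume that the particles which generate it are absent from the plasma and produce no asymmetry of their own.
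The reactions $\ell_i\phi\leftrightarrow\bar{\ell}_i\bar{\phi}$ and $\ell_i\ell_i\leftrightarrow\bar{\phi}\bar{\phi}$, with rates evaluated using Boltzmann statistics, give \cite{KMSW}
\begin{equation}
\dot{x}_i=-\frac{9m_i^2T^3}{\pi^5v^4}(x_i-\beta+x_\phi),
\label{rate}
\end{equation}
where $x_i$ refers to $\ell_i$.
Torsion is flavor blind, so no coherence between different $\ell_i$ develops while the charged-lepton Yukawa couplings are negligible.

Between about $3\times10^{13}$ GeV and a few times $10^{15}$ GeV, the top Yukawa interaction is in equilibrium, whereas the sphalerons and the other Yukawa interactions are slow \cite{DEMY}.
We solve (\ref{trans}) in this approximation and discuss its accuracy below.
The top Yukawa reaction creates equal numbers of $q_3$ and $t^c$.
This relation, chemical equilibrium and neutrality read
\begin{equation}
6x_q=3x_t,\qquad x_q+x_t+x_\phi=2\beta,\qquad x_q-2x_t-X+2x_\phi=0,
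\end{equation}
where $X=\sum_ix_i$.
They give $x_\phi=(X+2\beta)/3$, so the top quark screens two thirds of the bias in (\ref{rate}).
The temperature obeys $\dot{T}=-HT$, where $H=\pi(g_\ast\kappa/90)^{1/2}T^2\sqrt{1+r}$.
In terms of
\begin{equation}
\tau=\int_0^T\frac{dT'}{\sqrt{1+r(T')}},\qquad
T_i=\frac{\pi^6v^4}{9m_i^2}\Bigl(\frac{g_\ast\kappa}{90}\Bigr)^{1/2}=1.75\times10^{13}\,\mbox{GeV}\,\Bigl(\frac{0.05\,\mbox{eV}}{m_i}\Bigr)^2,
\label{Ti}
\end{equation}
the equations (\ref{rate}) have constant coefficients:
\begin{equation}
\frac{dx_i}{d\tau}=\frac{1}{T_i}\Bigl(x_i+\frac{X-\beta}{3}\Bigr),\qquad x_i(\tau_R)=0.
\label{ode}
\end{equation}
A massless flavor keeps $x_i=0$ and is omitted from the sums below.

We put $k_i=T_i^{-1/2}$ and $x_i=k_iw_i$, so that $X=k^\textrm{T}w$.
Equation (\ref{ode}) becomes $dw/d\tau=Mw-\beta k/3$, where $M=\mbox{diag}(1/T_i)+kk^\textrm{T}/3$ is symmetric and positive.
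Integrating $d(e^{-M\tau}w)/d\tau$ from $0$ to $\tau_R$ gives the final value
\begin{equation}
X=\frac{1}{3}\int_0^{\tau_R}\beta\;k^\textrm{T}e^{-M\tau}k\,d\tau.
\label{X}
\end{equation}
Only the eigenvectors of $M$ that are not orthogonal to $k$ contribute.
If such a vector $f$ has the eigenvalue $1/\Theta$ and is normalized by $k^\textrm{T}f=3$, then $f_i=k_i/(\Theta^{-1}-T_i^{-1})$.
Its weight in $k^\textrm{T}e^{-M\tau}k$ is $9/(f^\textrm{T}f)$, which we denote by $P/\Theta$.
Substituting $f_i$ into the normalization and the weight gives
\begin{equation}
\sum_i\frac{\Theta_j}{T_i-\Theta_j}=3,\qquad P_j=9\Biggl[\sum_i\frac{T_i\Theta_j}{(T_i-\Theta_j)^2}\Biggr]^{-1},
\label{roots}
\end{equation}
where $j$ labels the roots of the first equation.
Since $n_{B-L}=-XT^3/3$, the relations (\ref{beta}), (\ref{X}) and (\ref{roots}) lead to
\begin{equation}
Y_B=-\frac{7}{474}\,\kappa Y_\textrm{A}\sum_j\frac{P_j}{\Theta_j}\int_0^{\tau_R}T^2e^{-\tau/\Theta_j}d\tau.
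\label{gen}
\end{equation}
For the condensate, (\ref{ratio}) has the form $r=(T/T_\eta)^2$, so $T=T_\eta\sinh(\tau/T_\eta)$ and the integral is elementary.
If $r\ll1$, then $\tau=T$ and
\begin{equation}
Y_B=-\frac{7}{474}\,\kappa Y_\textrm{A}\sum_jP_j\Theta_j^2\,G\Bigl(\frac{T_R}{\Theta_j}\Bigr),\qquad G(\zeta)=2-(2+2\zeta+\zeta^2)e^{-\zeta}.
\label{main}
\end{equation}

Apart from the initial data $T_R$ and $Y_\textrm{A}$, this result contains only $\kappa$, $v$ and the neutrino masses.
No CP-violating phase enters.
Every term of the sum is positive, so the flavors cannot cancel, and matter prevails if $Y_\textrm{A}<0$.
For hierarchical masses, $T_3\ll T_2\ll T_1$, the solutions of (\ref{roots}) are
\begin{equation}
(\Theta_j,P_j)=\Bigl(\frac{3}{4}T_3,\frac{3}{4}\Bigr),\quad\Bigl(\frac{4}{5}T_2,\frac{9}{20}\Bigr),\quad\Bigl(\frac{5}{6}T_1,\frac{3}{10}\Bigr).
\end{equation}
A flavor that has been in equilibrium thus contributes in proportion to $m_i^{-4}$: a lighter neutrino decouples earlier, when torsion is stronger.

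Equation (\ref{gen}) solves (\ref{ode}) exactly, but (\ref{ode}) is an approximation.
It is best when the second flavor dominates, because the asymmetry is then produced near $T_R$, inside the temperature range assumed above.
Later, the heaviest flavor only converts the frozen $x_2$ into $X=3x_2/4$, and strong sphalerons change this factor by 2\%.\footnote{
With strong sphalerons in equilibrium, the remaining quark fields acquire a common value $x_A=x_0$.
The conditions are $2x_q=x_t+x_0$, $9x_0+2x_q+x_t=12\beta$, $x_q+x_t+x_\phi=2\beta$ and $x_q-2x_t+x_0-X+2x_\phi=0$.
They give $x_\phi=7X/23$, so that $x_3+x_\phi=0$ implies $X=23x_2/30$.
}
For $T_R\approx3\times10^{14}$ GeV, three other corrections are governed by ratios of rates of order $0.1$: the finite rate of the top Yukawa reaction, strong sphalerons during the production, and the $\tau$ Yukawa coupling and weak sphalerons near $T_3$.
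We have also neglected quantum statistics in (\ref{rate}) and the running of $m_i$.
We estimate, without having bounded these effects, that they leave the numerical coefficient below uncertain by up to a factor of 2.
None of them affects (\ref{bound}).
The homogeneous initial motion of the condensate is an input, whose origin we do not explain.

For the normal ordering with $m_1=0$, $m_2^2=7.5\times10^{-5}\,\mbox{eV}^2$ and $m_3^2=2.5\times10^{-3}\,\mbox{eV}^2$, the relations (\ref{Ti}) and (\ref{roots}) give $(\Theta_j,P_j)=(1.31\times10^{13}\,\mbox{GeV},\,0.759)$ and $(4.68\times10^{14}\,\mbox{GeV},\,0.441)$.
At $T_R=3\times10^{14}$ GeV, the corresponding values of $G$ are $2.00$ and $0.0547$, the second root supplies 95\% of the sum in (\ref{main}), and
\begin{equation}
Y_B\approx-1.4\times10^{-11}\,Y_\textrm{A}.
\end{equation}
The observed asymmetry is obtained for $Y_\textrm{A}\approx-6.3$, for which $|\beta_R|\approx2\times10^{-6}$.
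This charge is about 500 times the limit (\ref{pauli}) for a gas of one fermion.
By (\ref{ratio}), a neutral-meson condensate with $F=4\times10^{16}$ GeV carries it with an energy density that never exceeds 7\% of that of the plasma.

\end{document}
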